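\documentclass[10pt,oneside,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\aaa}{\mathcal{A}}
\newcommand{\ta}{\tilde{\mathcal{A}}}
\newcommand{\uuu}{\mathcal{U}}
\newcommand{\fff}{\mathcal{F}}
\newcommand{\GGG}{\mathcal{G}}
\newcommand{\nnn}{\mathcal{N}}
\newcommand{\eee}{\mathcal{E}}
\newcommand{\qqq}{\mathcal{Q}}
\newcommand{\ttt}{\mathcal{T}}
\newcommand{\vvv}{\mathcal{V}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\CGS}{\mathbf{C}_{\mathrm{GS}}}
\newcommand{\CU}{\mathbf{C}_{\mathcal{U}}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sS}{\mathsf{S}}
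\newcommand{\sW}{\mathsf{W}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\sZ}{\mathsf{Z}}
\newcommand{\cl}{\mathfrak{c}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\cat}{\mathrm{cat}}
\newcommand{\sh}{\mathrm{sh}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ger}{\mathsf{Ger}}
\newcommand{\Quilt}{\mathsf{Quilt}}
\newcommand{\Brace}{\mathsf{Brace}}
\newcommand{\Tw}{\mathsf{Tw}}
\newcommand{\lra}{\longrightarrow}

\title{Natural operations on the Gerstenhaber-Schack complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dinh Van and Lowen proved that the Gerstenhaber-Schack complex of a prestack is quasi-isomorphic to the Hochschild complex of its Grothendieck construction. We extend their theorem to lax prestacks and lift it to all natural multilinear operations. Over any commutative ring, the natural operations on the Gerstenhaber-Schack complex form an $E_2$-operad, and the two complexes are quasi-isomorphic as $E_2$-algebras. In characteristic zero there is, up to isomorphism, only one natural $L_\infty$-structure with nonzero bracket in cohomology. Hence the structures obtained from homotopy transfer, from quilts and from box operads all agree. We also identify the explicit $E_2$-algebras of Campos and Hermans with the brace algebra of Hochschild cochains.
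\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a commutative ring. To a presheaf of $k$-algebras over a poset, Gerstenhaber and Schack \cite{GS} attached a double complex of Hochschild and simplicial cochains, which they compared with the Hochschild complex of a single algebra. Dinh Van and Lowen \cite{DL} carried this over to a prestack $\aaa$ on a small category $\uuu$. They defined a complex $\CGS(\aaa)$ whose differential has higher components, together with cochain maps
\begin{equation}\label{FG}
\fff:\CGS(\aaa)\lra\CU(\ta)\qquad\text{and}\qquad\GGG:\CU(\ta)\lra\CGS(\aaa),
\end{equation}
where $\CU(\ta)$ is the Hochschild complex of the Grothendieck construction \cite{Lowen}. According to their main theorem, $\fff\GGG$ is homotopic to the identity and $\GGG\fff$ is the identity on normalized reduced cochains. A comparison on the level of bimodule categories had been obtained in \cite{LVdB}.

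The theorem of \cite{DL} concerns complexes. The Hochschild complex is also a dg Lie algebra, and indeed an $E_2$-algebra through the cup product and the braces of \cite{GV}. Higher structure on $\CGS(\aaa)$ has been constructed in several ways:
\begin{enumerate}
\item[(S1)] an $L_\infty$-structure by homotopy transfer along \eqref{FG}, in \cite{DL};
\item[(S2)] an $L_\infty$-structure for presheaves from the operad $\Quilt$, by Hawkins \cite{Hawkins}, and one for prestacks from a different action of this operad, by Dinh Van, Hermans and Lowen \cite{DHL1};
\item[(S3)] an $L_\infty$-structure for lax prestacks from box operads, in \cite{DHL2};
\item[(S4)] an action of the $E_2$-operad $\Tw\Quilt$ for prestacks and a second action for presheaves, by Campos and Hermans \cite{CH}, who also note that some $E_2$-structure exists by transfer.
\end{enumerate}
Of these, only the transferred structures come with a comparison to $\CU(\ta)$. The comparison of the $L_\infty$-structures is deferred to later work in the introduction of \cite{DHL2}. We know of no published comparison, either for these or for (S4).

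Our aim is to lift \eqref{FG} to all such structures at once. Call a multilinear operation on cochains \emph{natural} if it is compatible with strict morphisms (Definition \ref{defnat}). Every formula built from compositions, restrictions and twists has this property. We determine the homotopy type of the operad of all natural operations. For the Hochschild complex of an algebra, this was done by Batanin and Markl \cite{BM}, and the work of Batanin, Berger and Markl \cite{BBM} supplies our base case.

The paper is organized as follows. Terminology is fixed in \S\ref{secpre}. In \S\ref{secGS} we read the differential of \cite{DL} as the boundary of the product of a simplex and a cube. This gives a short proof of the linear comparison, with no invertibility assumption on the twists (Theorem \ref{thmlin}).

\begin{theorem}\label{introA}
For a lax prestack $\aaa$ and any $\ta$-bimodule $M$, the complexes $\CGS(\aaa,M)$ and $\CU(\ta,M)$ are naturally homotopy equivalent.
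\end{theorem}

The central part of the paper is \S\ref{secnat}, where we show that a natural operation is determined up to homotopy by what it does when $\uuu$ is a point. This leads to our main theorem (Theorems \ref{thmrigid} and \ref{thmE2}).

\begin{theorem}\label{introB}
Consider the class of lax prestacks, of prestacks, or of presheaves, over any commutative ring $k$.
\begin{enumerate}
\item The dg operad of all natural operations on $\CGS(\aaa)$ is weakly equivalent to the operad of $k$-chains on little disks. The same holds for $\CU(\ta)$, where the brace operad is a quasi-isomorphic suboperad.
\item There is a dg operad $\eee$ with surjective quasi-isomorphisms onto both of these operads, and there are natural quasi-isomorphisms of $\eee$-algebras
$$\CU(\ta)\longleftarrow\sW(\aaa)\lra\CGS(\aaa)$$
which induce $\GGG$ in cohomology.
\end{enumerate}
\end{theorem}

In \S\ref{secalg} we turn to the explicit structures. The $L_\infty$ case is settled by a uniqueness statement (Theorem \ref{thmLinf} and Corollary \ref{corLinf}).

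\begin{theorem}\label{introC}
Let $k$ be a field of characteristic zero. Up to natural $L_\infty$-isomorphism, there is exactly one natural $L_\infty$-structure on the complex $\CGS(\aaa)[1]$ whose bracket in cohomology is not identically zero. It is $L_\infty$-quasi-isomorphic to the dg Lie algebra $\CU(\ta)[1]$. In particular, the structures \textup{(S1)--(S3)} are equivalent wherever they are simultaneously defined.
\end{theorem}

For (S4), Theorem \ref{introB} still leaves room for a homotopy automorphism of the $E_2$-operad. We remove this ambiguity by showing that a natural action can be recognized on an edge of the double object (Theorem \ref{thmedge} and Corollary \ref{corquilt}).

\begin{theorem}\label{introD}
Let $k$ be a field of characteristic zero, and let $\Tw\Quilt$ act on $\CU(\ta)$ by braces, through the morphism $\Tw\Quilt\to\Tw\Brace$ of \cite{CH}. Then $\CGS(\aaa)$, with either of the actions in \textup{(S4)}, is quasi-isomorphic to $\CU(\ta)$ as a $\Tw\Quilt$-algebra.
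\end{theorem}

The ambient results, Theorems \ref{introA} and \ref{introB} and the recognition theorem, hold over any $k$. Characteristic zero is used only to symmetrize in Theorem \ref{introC}, and in Theorem \ref{introD}, where it is the setting of \cite{CH}.

\section{Lax prestacks and map-graded categories}\label{secpre}

In this section we fix the notation, mostly following \cite{DL} and \cite{Lowen}. All categories are small, and differentials of cochain complexes have degree $+1$.

\begin{definition}
A \emph{lax prestack} $\aaa$ on $\uuu$ assigns a $k$-linear category $\aaa(U)$ to each object $U$, a linear functor $u^*:\aaa(U)\to\aaa(V)$ to each $u:V\to U$, and a natural transformation $c^{u,v}:v^*u^*\to(uv)^*$, the \emph{twist}, to each composable pair. We require $1^*=1$, $c^{u,1}=c^{1,v}=1$ and
$$c^{u,vw}\circ(c^{v,w}u^*)=c^{uv,w}\circ(w^*c^{u,v}).$$
It is a \emph{prestack} if the twists are invertible and a \emph{presheaf} if they are identities. A linear category is regarded as a presheaf on the terminal category.
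\end{definition}

A \emph{strict morphism} $(\uuu,\aaa)\to(\uuu',\aaa')$ consists of a functor $g:\uuu\to\uuu'$ and linear functors $h:\aaa(U)\to\aaa'(gU)$ that commute on the nose with restrictions and twists. We also use \emph{non-linear} lax prestacks, whose values are ordinary categories. Such an object $\vvv$ has a linearization $k\vvv$.

The Grothendieck construction $\ta$ is the $\uuu$-graded category with $\ta_u(A,B)=\aaa(V)(A,u^*B)$ for $u:V\to U$. The composite of $y\in\ta_u(B,C)$ and $x\in\ta_v(A,B)$ is $\mu(y,x)=c^{u,v}\circ v^*y\circ x$, written $yx$. Let $\iota_u\in\ta_u(u^*B,B)$ be given by the identity. Then
\begin{equation}\label{iota}
a\,\iota_u=\iota_u\,u^*(a)\quad(a\text{ in }\aaa(U)),\qquad \iota_u\iota_v=\iota_{uv}\,c^{u,v},
\end{equation}
and each $y\in\ta_u(A,B)$ is uniquely $\iota_u\bar y$ with $\bar y$ in $\aaa(V)$.

An $\ta$-bimodule $M$ consists of modules $M_u(A,B)$ with graded left and right actions. Let $B_\bullet$ be the bar resolution of the bimodule $\ta$, which is free on strings of composable morphisms. The Hochschild complex is $\CU(\ta,M)=\Hom(B_\bullet,M)$, with differential $\delta$. For $M=\ta$ we omit $M$. The modules $\CU^m(\ta)$ form a nonsymmetric operad with unital multiplication $\mu$, and this gives the cup product, the braces and the Gerstenhaber bracket \cite{GV,Lowen}.

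\section{The Gerstenhaber-Schack complex for lax prestacks}\label{secGS}

We construct a second free resolution of $\ta$ in \S\ref{subcube} and compare it with the bar resolution in \S\ref{sublin}. For prestacks, the resulting cochain complex is that of \cite{DL}. Lax prestacks were brought into this picture in \cite{DHL2}.

\subsection{The differential}\label{subcube}
Let $\sigma=(u_1,\dots,u_p)$ be a simplex $U_0\to\dots\to U_p$ of $\uuu$. Write $u_{ij}:U_i\to U_j$ for the composites, $\sigma^\star=u_1^*\cdots u_p^*$ and $\sigma^*=u_{0p}^*$. The face $\partial_i\sigma$ omits $U_i$, and $L_i\sigma=(u_1,\dots,u_i)$. A simplex $a=(a_1,\dots,a_q)$ of $\aaa(U_p)$ from $A_0$ to $A_q$ is listed starting at its target, so that its composite is $a_1\cdots a_q$.

Let $P_{p,q}$ be the free $\ta$-bimodule on symbols $[\sigma;a]$, multilinear in the $a_l$, which go from $\sigma^\star A_0$ to $A_q$ and lie over $u_{0p}$. Put $P_n=\bigoplus_{p+q=n}P_{p,q}$ and
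$$\CC^{p,q}(\aaa,M)=\Hom(P_{p,q},M),\qquad\CGS^n(\aaa,M)=\Hom(P_n,M).$$
For $M=\ta$, a cochain has values $\phi^\sigma(a)\in\aaa(U_0)(\sigma^\star A_0,\sigma^*A_q)$.

For $S\subseteq\{0,\dots,p-1\}$ write $S\cup\{p\}=\{s_0<\dots<s_r\}$ and put
$$S\cdot A=u_{s_0s_1}^*\cdots u_{s_{r-1}s_r}^*A\in\aaa(U_{s_0}).$$
Deleting an element of $S$ gives a morphism of $\ta$: it is $\iota$ if the element is $s_0$, and a whiskered twist otherwise. By \eqref{iota}, naturality and coherence, these morphisms and the restrictions of the $a_l$ form a commutative diagram
$$\kappa:\Delta^q\times I_{p-1}\times\dots\times I_0\lra\ta.$$
Here $I_i=\{0<1\}$, and the $i$-th coordinate is $0$ when $i\in S$. We orient simplices from their target, so that $\partial I_i=\{0\}-\{1\}$. We write $\sh$ for the shuffle triangulation of a product of simplices, which is an associative chain map.

Let $F$ be a face of this cell. Let $i$ be the least index at which $F$ has the factor $\{0\}$, with $i=p$ if there is none. Let $F'$ be the product of the face of $\Delta^q$ and the factors of index greater than $i$. Let $\tau$ be the simplex of $\uuu$ whose vertices are $U_i$ and the $U_j$, $j<i$, for which $F$ has the factor $I_j$. With the coordinates below $i$ set equal to $1$, the diagram $\kappa$ sends $F'$ into $\aaa(U_i)$. So we can put
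$$\Phi(F)=y\,[\tau;\sh F']\,x,$$
where $x$ and $y$ are the morphisms of $\kappa$ joining the initial and final vertices of $F$ to those of the whole cell.

Define $b[\sigma;a]$ by applying $\Phi$ to the boundary of the cell. Explicitly,
\begin{multline}\label{defb}
b[\sigma;a]=b_0[\sigma;a]\\
+\sum_{i=0}^{p-1}(-1)^{p+q-i}\Big([\partial_i\sigma;a]\,e_i-\iota_{u_{ip}}\big[L_i\sigma;\sh(a\times I_{p-1}\times\dots\times I_{i+1})\big]\Big),
\end{multline}
where $b_0$ is the bar differential in $a$, and $e_i$ deletes $i$ from $\{0,\dots,p-1\}$. Thus $b=b_0+b_1+\cdots$, where $b_j$ has bidegree $(-j,j-1)$. The dual $d=d_0+d_1+\cdots$ is the differential of \cite{DL}. Indeed, $d_0$ is the Hochschild differential and $d_1$ is the signed simplicial one, while the paths occurring in $d_j$ are the maximal chains of the cube $I_{p-1}\times\dots\times I_{p-j+1}$.

\begin{lemma}
We have $b\Phi(F)=\Phi(\partial F)$ for each face $F$. In particular $b^2=0$.
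\end{lemma}
\begin{proof}
Apply \eqref{defb} to $[\tau;\sh F']$. As $\sh$ is a chain map, the term $b_0$ gives the part of $\partial F$ coming from $\partial F'$. The terms with $e_j$ give the faces in which a factor $I_j$, $j<i$, is replaced by $\{1\}$. By associativity of $\sh$, the remaining terms give those in which it is replaced by $\{0\}$. The signs are those of the Leibniz rule, with $\dim F'$ in the place of $q$. Taking for $F$ the facets of the cell, we get $b^2[\sigma;a]=\Phi(\partial\partial(\text{cell}))=0$.
\end{proof}

\subsection{The linear comparison}\label{sublin}
The assignment $[\sigma;a]\mapsto\kappa(\sh(\text{cell}))$ defines a bimodule map $P_\bullet\to B_\bullet$. By associativity it sends $\Phi(F)$ to $y\,\kappa(\sh F)\,x$, so it is a chain map. Let $\GGG$ be its dual. It is the identity in degree $0$, and $(\GGG\psi)^{(u)}=\psi(\iota_u)$ in bidegree $(1,0)$. In the next theorem, natural means compatible with strict morphisms.

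\begin{theorem}\label{thmlin}
The map $P_\bullet\to B_\bullet$ is a homotopy equivalence of complexes of bimodules, with natural inverse and homotopies. Any two natural chain maps between these resolutions that lift the identity of $\ta$ are naturally homotopic. Hence $\GGG:\CU(\ta,M)\to\CGS(\aaa,M)$ is a natural homotopy equivalence.
\end{theorem}
\begin{proof}
Augment $P_\bullet$ by $\ta$, placed in bidegree $(-1,0)$. We claim that the augmented complex has a natural $k$-linear contraction.

Consider the component from $X\in\aaa(V)$ to $Y\in\aaa(U)$ over $u:V\to U$. It is spanned by elements $y[\sigma;a]x$ with $y$ over $w$, $x$ over $v$ and $wu_{0p}v=u$. The functor $\ta_w(-,Y)$ on $\aaa(U_p)$ is represented by $w^*Y$. Hence the extra degeneracy $y[\sigma;a]x\mapsto\iota_w[\sigma;\bar y,a]x$ retracts $(P_{p,\bullet},b_0)$ by deformation onto
$$\bar P_p=\bigoplus_{wu_{0p}v=u}\aaa(V)(X,v^*\sigma^\star w^*Y),$$
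placed in $q=0$. Put $\bar P_{-1}=\ta_u(X,Y)$.

The perturbation $b-b_0$ lowers $p$, so the perturbation lemma \cite{Crainic} applies with finite sums. It exhibits the augmented $P_\bullet$ as a natural homotopy retract of $\bar P_\bullet$. For degree reasons, the differential of $\bar P_\bullet$ is the one induced by $b_1$. This is the alternating sum of the maps that compose two neighbouring arrows of $(v,\sigma,w)$ and apply the corresponding twist. The operator $(v,\sigma,w)\mapsto(v,(\sigma,w),1)$ contracts it, which proves the claim.

The augmented bar resolution has the usual natural contraction, and both resolutions are free on natural modules of generators. The recursive formulas in the comparison theorem for resolutions \cite[Ch.~IX]{ML} therefore produce natural maps and natural homotopies.
\end{proof}

For prestacks, the maps \eqref{FG} of \cite{DL} are dual to natural lifts of the identity, so they agree up to natural homotopy with $\GGG$ and its inverse.

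\begin{remark}\label{variants}
The proof uses only the bidegrees of the $b_j$ and the form of $b_0$ and $b_1$. It applies to any natural differential on $P_\bullet$ with these features, possibly after rescaling the $P_{p,q}$ by signs. In degrees at least $2$, the map $\GGG$ is then defined by the recursion. Nothing below uses more than this. In particular, our results are independent of sign conventions, and for presheaves they also hold for the classical differential $d_0+d_1$.
\end{remark}

\section{Natural operations}\label{secnat}

In this section we compute the operad of natural operations. After stating the result in \S\ref{subdef}, we describe operations as morphisms in a universal lax prestack in \S\ref{subuniv}. In \S\ref{subacyc} we show that the fibres of this universal object can be removed one at a time.

\subsection{Definition and statement}\label{subdef}
Let $\cl$ be the class of all lax prestacks, of all prestacks, or of all presheaves, with varying $\uuu$. We abbreviate $\sH=\CU(\ta)$ and $\sS=\CGS(\aaa)$. Given a strict morphism $(g,h)$, cochains $\phi$ of $\aaa$ and $\phi'$ of $\aaa'$ are \emph{related} if $h(\phi^\sigma(a))=\phi'^{g\sigma}(ha)$ for all $\sigma$ and $a$.

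\begin{definition}\label{defnat}
Let each of $\sX_1,\dots,\sX_n,\sX$ be $\sH$ or $\sS$, with $n\ge0$. A \emph{natural operation} of degree $r$ is a family of $k$-linear maps $\sX_1\otimes\dots\otimes\sX_n\to\sX$ of degree $r$, one for each member of $\cl$, that takes related cochains to related cochains. These operations form a complex $\nnn(\sX_1,\dots,\sX_n;\sX)$ with the usual differential $D$.
\end{definition}

The definition extends to finite sums of shifts of $\sH$ and $\sS$ with natural differentials. Natural operations are closed under composition, so $\nnn_\sX(n)=\nnn(\sX^n;\sX)$ is a dg operad. A \emph{natural action} of a dg operad is a morphism to $\nnn_\sX$. We write $\nnn^\cat$ for the same construction applied to linear categories only, that is, with $\uuu$ terminal.

Let $\ttt$ be the dg operad which in arity $n$ is the product total complex of planar rooted trees with legs, with $n$ labelled white vertices, and with black vertices standing for iterated products and units. It acts on every nonsymmetric operad with unital multiplication, hence naturally on $\sH$. We use the following known result.

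\begin{theorem}[{\cite[Theorem 5.9]{BBM}; see also \cite{BB}}]\label{thmBBM}
The operad $\ttt$ is weakly equivalent to the operad of chains on little disks, and the inclusion of its brace suboperad is a quasi-isomorphism.
\end{theorem}

Thus $H^\bullet\ttt$ is the operad $\Ger$ of unital Gerstenhaber algebras \cite{Cohen}, generated by the unit, the cup product and the bracket. For $n\geq1$, the module $\Ger(n)$ lies in degrees $1-n,\dots,0$.

The theorem is stated over $\mathbb Z$ in \cite{BBM}. To pass to $k$, note that $\ttt(n)=\Hom(C,k)$ for a complex $C$ of free abelian groups. The total homology of $C$ is finitely generated, by the integral statement and \cite[Proposition 3F.12]{Hatcher}. So $\Hom(C,\mathbb Z)\otimes k\to\Hom(C,k)$ is a quasi-isomorphism.

\begin{theorem}\label{thmrigid}
For all inputs and outputs, the restriction
$$\nnn(\sX_1,\dots,\sX_n;\sX)\lra\nnn^\cat(\sX_1,\dots,\sX_n;\sX)$$
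is a quasi-isomorphism. Moreover $\nnn_\sH^\cat=\ttt$, and the action $\ttt\to\nnn_\sH$ is a quasi-isomorphism.
\end{theorem}

\subsection{Universal lax prestacks}\label{subuniv}
An \emph{$m$-cochain} on an ordinary category is a function that assigns a morphism $x_0\to x_m$ to each simplex $x_0\to\dots\to x_m$. The Grothendieck construction of a non-linear lax prestack on a poset is an ordinary category.

Fix $p,q\ge0$ and $\mm=(m_1,\dots,m_n)$. Consider non-linear members of $\cl$ on $[p]=\{0<\dots<p\}$, equipped with a $q$-simplex $a$ in the fibre over $p$ and with $m_i$-cochains $\phi_i$ on the Grothendieck construction. We construct an initial such object $\vvv_{p,q}(\mm)$.

The \emph{cylinder} of a functor $\pi:\mathcal D\to R$ is the category $E$ made of disjoint copies of $R$ and $\mathcal D$, with $E(X,B)=R(X,\pi B)$ and $E(B,X)=\emptyset$ for $X\in R$ and $B\in\mathcal D$. The functor $\pi$ extends to a retraction $\pi:E\to R$, right adjoint to the inclusion.

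Suppose that $\mathcal D$ carries cochains $\phi_i$. Define $R=R^0\subseteq R^1\subseteq\cdots$ as follows. The category $R^{t+1}$ is obtained from $R$ by freely adjoining an arrow
$$\phi_i\langle s\rangle:x_0\lra\pi x_{m_i}$$
for every $i$ and every $m_i$-simplex $s$ of the cylinder of $\mathcal D\to R^t$ with $x_0\in R^t$. Let $R'$ be the union. The cylinder of $\mathcal D\to R'$ carries cochains extending the $\phi_i$. Induction on $t$ shows that it is universal: a map of cylinders out of $E$, whose target carries cochains and which preserves the cochains on $\mathcal D$, extends uniquely to a map preserving all of them.

Every morphism of $R'$ has a unique \emph{normal form}
\begin{equation}\label{nf}
g_r\,\phi_{i_r}\langle s_r\rangle\,g_{r-1}\cdots g_1\,\phi_{i_1}\langle s_1\rangle\,g_0,\qquad g_l\text{ in }R,
\end{equation}
where the entries of the $s_l$ are morphisms of $\mathcal D$ or again words of this kind.

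For $p=0$, take $\mathcal D=\emptyset$ and $R=[q]$, and put $\vvv_{0,q}=R'$. For $p>0$, place $\vvv_{p-1,q}$ on $\{1,\dots,p\}$ and let $\mathcal D$ be its Grothendieck construction. The inclusion of the fibre $\mathcal D_1$ over $1$ has a right adjoint $\rho$, given by $\rho B=u_{1j}^*B$ for $B$ over $j$, with counit $\iota$. Define $\pi:\mathcal D\to R$ as follows.
\begin{itemize}
\item For lax prestacks, $R=\mathcal D$ and $\pi=1$.
\item For prestacks, $R$ has the objects of $\mathcal D$ and $R(B,B')=\mathcal D_1(\rho B,\rho B')$, and $\pi$ acts on morphisms by $\rho$.
\item For presheaves, $R=\mathcal D_1$ and $\pi=\rho$.
\end{itemize}
In each case
\begin{equation}\label{adj}
\pi:\mathcal D\lra R\quad\text{has a fully faithful left adjoint,}
\end{equation}
namely the identity, $B\mapsto\rho B$, and the inclusion, respectively.

Extending a lax prestack from $\{1,\dots,p\}$ to $[p]$ amounts to giving a functor from its Grothendieck construction to the new fibre. The restrictions are the values of this functor on the fibres, the new twists are the images of the $\iota$'s, and the new Grothendieck construction is the cylinder. A prestack (a presheaf) extends to a prestack (a presheaf) exactly when the functor inverts the $\iota$'s (sends them to identities). By naturality of the counit, $\pi$ is universal with the respective property. Hence $\mathcal D\to R'$ defines the initial object $\vvv_{p,q}(\mm)$.

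A morphism of $\vvv_{p,q}(\mm)$ has a \emph{weight} in $\mathbb N^n$, which counts the occurrences of each $\phi_i$. Formally, it is given by the strict morphism to the constant presheaf with fibre the monoid $\mathbb N^n$, where $\phi_i$ adds the $i$-th unit vector to the sum of its arguments and the $a_l$ go to $0$. Let $\sigma$ now be the simplex $0\to\dots\to p$. A \emph{term} is a morphism $\sigma^\star A_0\to\sigma^*A_q$ of weight $(1,\dots,1)$. It contains each $a_l$ exactly once, as one sees by mapping to the constant presheaf $[q]$, with composition for every $\phi_i$.

Substituting for $\phi_i$ one of the $m_i+1$ summands of the Hochschild coboundary of an $(m_i-1)$-cochain gives a strict morphism that lowers $m_i$ by one. We call these maps the \emph{faces at $i$}. Let $K_{p,q}$ be the free module on the terms for all $\mm$, graded by $\sum m_i$, with the total differential formed from the faces.

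\begin{lemma}\label{yoneda}
As a graded module, $\nnn(\sH^n;\sS)=\prod_{p,q}K_{p,q}$, where a term has degree $p+q-\sum m_i$. The filtration by $p+q$ is complete, and its graded pieces are sums of the complexes $K_{p,q}$, up to shift and sign. The same holds for $\nnn^\cat(\sH^n;\sS)$, with $K_{0,q}$ in the place of $K_{p,q}$. Moreover $\nnn^\cat_\sH=\ttt$.
\end{lemma}
\begin{proof}
Let $\aaa$, a $p$-simplex $\sigma$ of $\uuu$, a simplex $a$ and Hochschild cochains $\phi_i$ be given. Pull back along $\sigma:[p]\to\uuu$ and forget linearity. We obtain a unique strict morphism out of $\vvv_{p,q}(\mm)$. The image of a term is linear in each $\phi_i$ and each $a_l$, and so defines a natural operation.

Conversely, a natural operation $\theta$ is determined by its values $t=\theta(\phi_1,\dots,\phi_n)^\sigma(a)$ in the linearizations $k\vvv_{p,q}(\mm)$. Write $t=\sum\lambda_ww$ in the basis of morphisms. We show that only terms occur. Form the universal object $\vvv'$ in which $\phi_i$ is replaced by two cochains $\phi_i'$ and $\phi_i''$. Additivity and naturality give
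$$t(\phi_i'+\phi_i'')=t(\phi_i')+t(\phi_i'')\quad\text{in }k\vvv'.$$
Suppose that $\phi_i$ occurs $r$ times in $w$. By induction on normal forms, $w(\phi_i'+\phi_i'')$ is the sum of the $2^r$ distinct preimages of $w$ under $\phi_i',\phi_i''\mapsto\phi_i$. If $r\ge2$, some preimage involves both cochains, whence $\lambda_w=0$. If $r=0$, we get $\lambda_w=2\lambda_w$, and again $\lambda_w=0$.

Precomposition with $\delta$ is given by the faces, and postcomposition with $d$ raises $p+q$ by one. This gives the assertion on the filtration. When $\uuu$ is terminal, the universal object is $\vvv_{0,q}(\mm)$ for every $p$, and also for outputs in $\sH^q$. Its terms, written in the form \eqref{nf}, are the trees that span $\ttt$.
\end{proof}

We will use twice that a map of complete filtered complexes, as in the lemma, is a quasi-isomorphism as soon as it is one on the graded pieces. Indeed, its cone is then an inverse limit of acyclic complexes along surjections.

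\subsection{Removing a fibre}\label{subacyc}
For each of the three classes, $R(\sigma^\star A_0,\sigma^*A_q)$ is the corresponding set of morphisms of $\vvv_{p-1,q}$. So the map $g\mapsto c\circ u_1^*g$ identifies $K_{p-1,q}$ with the subcomplex of $K_{p,q}$ spanned by the terms that lie in $R$.

\begin{proposition}\label{propacyc}
For $p\ge1$, the inclusion $K_{p-1,q}\subseteq K_{p,q}$ is a quasi-isomorphism.
\end{proposition}
\begin{proof}
\emph{Step 1. The faces.} A label $i$ is \emph{new} in a term $w$ if $\phi_i$ occurs in its normal form, at any depth, as a generator $\phi_i\langle s\rangle$. Otherwise $\phi_i$ is hidden in a morphism of $R$ or $\mathcal D$, and $i$ is \emph{old}. Let $J(w)$ be the set of new labels. Let $N(w)$ be the set of pairs $(j,i)$ of new labels such that $\phi_j$ occurs within the simplex of $\phi_i$. The quotient $K_{p,q}/K_{p-1,q}$ has as a basis the terms with $J(w)\ne\emptyset$. We prove that it is acyclic.

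A face at an old label changes only a morphism of $R$ or $\mathcal D$ in the normal form. Let $i$ be new, and write its simplex as $s=(x_0\xrightarrow{f_1}\cdots\xrightarrow{f_m}x_m)$. The faces at $i$ replace $\phi_i\langle s\rangle$ by
\begin{equation}\label{faces}
\phi_i\langle\partial_0s\rangle\,\pi(f_1),\qquad\phi_i\langle\partial_ls\rangle\quad(0<l<m),\qquad\pi(f_m)\,\phi_i\langle\partial_ms\rangle.
\end{equation}
If $x_1\in\mathcal D$, then $\phi_i\langle\partial_0s\rangle$ stands for the morphism $\pi(\phi_i(\partial_0s))$ of $R$, and $i$ becomes old. In all cases, $J(w)$ and $N(w)$ can only shrink under a face.

\emph{Step 2. Two filtrations.} Filter the quotient by $|J(w)|+|N(w)|$. The associated graded complex splits according to $(J,N)$. Fix such a pair. As $J\neq\emptyset$ and nesting is a strict partial order, we can choose $i\in J$ with no new label inside it. Filter this summand by $\sum_{j\ne i}m_j$. In the resulting graded complex, the $m_j$ with $j\neq i$ are fixed, and only the faces at $i$ that keep $i$ new survive. Both filtrations are exhaustive and bounded below, so it suffices to show that this last complex is acyclic.

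\emph{Step 3. The graded complex.} From now on, let $\pi:\mathcal D\to R$ denote the functor constructed from the cochains $\phi_j$, $j\ne i$, and let $E$ be its cylinder. In the normal form of $w$, the label $i$ occurs in a segment
$$g\,\phi_i\langle s\rangle\,g':X\lra Y,$$
where $g$ and $g'$ are the two adjacent letters from $R$. By the choice of $i$, the simplex $s$ lies in $E$. Call the rest of the normal form the \emph{context}. The surviving faces preserve the context and the composite $f\in R(X,Y)$ of $g'$, $\pi(s)$ and $g$. Given the context, the condition on the weight of $w$ depends only on $f$. So the complex splits according to the context and $f$.

Let $\mathrm{Fact}_E(f)$ be the category of factorizations $X\to\pi z\to Y$ of $f$ with $z\in E$. Let $\mathrm{Fact}_{\mathcal D}(f)$ be the full subcategory where $z\in\mathcal D$. The triples $(g,s,g')$ are exactly the simplices of $\mathrm{Fact}_E(f)$ that do not lie in $\mathrm{Fact}_{\mathcal D}(f)$. By \eqref{faces}, their faces are those of the nerve, and $i$ becomes old exactly when a face falls into $\mathrm{Fact}_{\mathcal D}(f)$. Up to shift and sign, our summand is therefore the relative chain complex of the pair
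$$\big(\mathrm{Fact}_E(f),\,\mathrm{Fact}_{\mathcal D}(f)\big).$$

Both $E\to R$ and $\mathcal D\to R$ have a fully faithful left adjoint, the latter by \eqref{adj}. If $L$ is such an adjoint, its unit $\eta$ is invertible, and
$$X\xrightarrow{\ \eta\ }\pi LX\xrightarrow{\ f\eta^{-1}\ }Y$$
is an initial factorization. Hence both nerves are contractible, and the relative complex is acyclic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmrigid}]
By Theorem \ref{thmlin}, it suffices to treat inputs $\sH$ and output $\sS$. On graded pieces, restriction is the map $K_{p,q}\to K_{0,q}$ induced by the strict morphism $\vvv_{p,q}\to\vvv_{0,q}$ over $[p]\to[0]$. This is a left inverse of the inclusion $K_{0,q}\subseteq K_{p,q}$, which is a quasi-isomorphism by Proposition \ref{propacyc}. The first assertion follows, and we also see that $\nnn(\sH^n;\sS)\to\nnn^\cat(\sH^n;\sS)$ is surjective. Finally, the action $\ttt\to\nnn_\sH$ is a section of the quasi-isomorphism $\nnn_\sH\to\nnn^\cat_\sH=\ttt$.
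\end{proof}

\section{Comparison of algebras}\label{secalg}

We now lift $\GGG$ to higher structures: first to all natural operations, then to $L_\infty$-structures, and finally to prescribed actions of an operad on both complexes.

\subsection{The $E_2$-comparison}
We use the familiar device of the endomorphism operad of a diagram, compare \cite{BeM}. Put
$$\sW=\sH\oplus\sS\oplus\sS[-1],\qquad d(x,y,z)=(\delta x,\,dy,\,\GGG x-y-dz).$$
The projections $r_\sH$ and $r_\sS$ onto the first two summands are natural homotopy equivalences. The section $x\mapsto(x,\GGG x,0)$ of $r_\sH$ has composite $\GGG$ with $r_\sS$. Let $\eee(n)\subseteq\nnn_\sW(n)$ consist of the operations $\theta$ such that
$$r_\sH\theta=\alpha\,r_\sH^{\otimes n}\quad\text{and}\quad r_\sS\theta=\beta\,r_\sS^{\otimes n}\qquad\text{for some }\alpha\in\nnn_\sH(n),\ \beta\in\nnn_\sS(n).$$
These $\alpha$ and $\beta$ are unique. So $\eee$ is a dg suboperad with morphisms to $\nnn_\sH$ and $\nnn_\sS$, and $r_\sH$, $r_\sS$ are morphisms of $\eee$-algebras.

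\begin{theorem}\label{thmE2}
The morphisms $\nnn_\sH\leftarrow\eee\to\nnn_\sS$ are surjective quasi-isomorphisms. In particular, $\nnn_\sS$ is an $E_2$-operad with cohomology $\Ger$, and $\sH\leftarrow\sW\to\sS$ are quasi-isomorphisms of algebras over the $E_2$-operad $\eee$.
\end{theorem}
\begin{proof}
The third component $\eta\in\nnn(\sW^n;\sS)[-1]$ of $\theta$ is arbitrary. So $\eee(n)$ is the complex of all triples $(\alpha,\beta,\eta)$, with
$$D(\alpha,\beta,\eta)=(D\alpha,\,D\beta,\,\GGG\alpha r_\sH^{\otimes n}-\beta r_\sS^{\otimes n}-D\eta).$$
Both $\alpha\mapsto\GGG\alpha r_\sH^{\otimes n}$ and $\beta\mapsto\beta r_\sS^{\otimes n}$ are homotopy equivalences onto $\nnn(\sW^n;\sS)$. The kernel of each of the two projections is a shifted cone of one of these maps, hence acyclic. Now apply Theorems \ref{thmBBM} and \ref{thmrigid}.
\end{proof}

This completes the proof of Theorem \ref{introB}.

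\subsection{Uniqueness of the $L_\infty$-structure}
Let $k$ be a field of characteristic zero. An $L_\infty$-structure on $\sX[1]$ is given by graded symmetric operations $l_n$ on $\sX$ of degree $3-2n$. We always require $l_1$ to be the given differential. A morphism has graded symmetric components $f_n$ of degree $2-2n$. If $l$ is a natural structure on $\sS[1]$, the class of $l_2$ in $H^{-1}\nnn_\sS(2)\cong k$ is a multiple $\lambda(l)$ of the Gerstenhaber bracket.

\begin{theorem}\label{thmLinf}
The scalar $\lambda$ classifies natural $L_\infty$-structures on $\sS[1]$ up to natural $L_\infty$-isomorphisms with linear part the identity. If $\lambda(l)\ne0$, then $\lambda(l)^{-1}\GGG$ extends to a natural $L_\infty$-quasi-isomorphism $\sH[1]\to(\sS[1],l)$. Any two structures with nonzero $\lambda$ are naturally $L_\infty$-isomorphic.
\end{theorem}
\begin{proof}
Let $\sX$ be $\sH$ or $\sS$, with a natural structure $l'$. Let $f_1:\sX\to\sS$ be a natural chain map such that $f_1l_2'-l_2f_1^{\otimes2}$ is a boundary. Suppose that natural components $f_1,\dots,f_{n-1}$ satisfy the equations of an $L_\infty$-morphism in arities less than $n$. The equation in arity $n$ reads $Df_n=o_n$, where $o_n$ is a symmetric cycle of degree $3-2n$ in $\nnn(\sX^n;\sS)$.

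For $n=2$, the cycle $o_2$ is a boundary by assumption. For $n\ge3$ we have $3-2n<1-n$, and
$$H^{3-2n}\nnn(\sX^n;\sS)\cong\Ger(n)^{3-2n}=0$$
by Theorems \ref{thmlin} and \ref{thmrigid}. So $o_n$ has a natural primitive, and we take $f_n$ to be its average over the symmetric group.

Apply this with $f_1=1$, with $f_1=\lambda(l)^{-1}\GGG$, and with $f_1=\lambda(l')/\lambda(l)$. An $L_\infty$-morphism with invertible linear part is an isomorphism. Finally, $\lambda$ is clearly invariant under the isomorphisms in the first assertion, and every value is attained by transferring a multiple of the Gerstenhaber bracket along Theorem \ref{thmlin}.
\end{proof}

\begin{corollary}\label{corLinf}
Each of the $L_\infty$-algebras \textup{(S1)--(S3)} is naturally $L_\infty$-quasi-isomorphic to the dg Lie algebra $\CU(\ta)[1]$.
\end{corollary}
\begin{proof}
These structures are given by universal formulas in the input cochains, compositions, restrictions and twists, so they are natural. We take the structure of Hawkins in its form for presheaves of categories \cite{CH}, and use Remark \ref{variants} for the differentials.

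For (S1), we have $\lambda=1$ by construction. The other structures express associativity of a deformed composition through their Maurer-Cartan equation. So let $m_1$ be a normalized Hochschild $2$-cocycle of an algebra, placed in bidegree $(0,2)$. The $(0,3)$-component of $l_2(m_1,m_1)$ is a nonzero multiple of $[m_1,m_1]$. This is not a Hochschild coboundary when $m_1$ is a bivector field on $k[x,y,z]$ that is not Poisson. Hence $\lambda\ne0$.
\end{proof}

\subsection{Recognition on an edge}
Let $k$ again be arbitrary. We consider two \emph{edge complexes} $\sZ$. Each is defined on certain \emph{test objects} of $\cl$ and comes with chain maps $j_\sH:\sZ\to\sH$ and $j_\sS:\sZ\to\sS$.
\begin{enumerate}
\item[(E1)] The class $\cl$ consists of presheaves, with differential $d_0+d_1$. The test objects are linear categories, and $\sZ=\CC^{0,\bullet}$ is their Hochschild complex. The map $j_\sH$ is the identity and $j_\sS$ is the inclusion.
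\item[(E2)] The class $\cl$ consists of prestacks or of presheaves, and the test objects are presheaves. We put $\sZ^0=0$ and $\sZ^p=\ker(d_0)\subseteq\CC^{p,0}$ for $p\ge1$. The map $j_\sS$ is the inclusion, and
$$(j_\sH\psi)^\sigma(\tilde a_1,\dots,\tilde a_p)=\psi^\sigma\circ(\tilde a_1\cdots\tilde a_p).$$
\end{enumerate}
In (E2), an element of $\sZ^p$ is a family of natural transformations $\psi^\sigma:\sigma^\star\to\sigma^*$. These form a nonsymmetric operad under whiskering and composition, with multiplication $c=1$. By naturality of the $\psi^\sigma$, the map $j_\sH$ is a morphism of operads, and it sends $c$ to $\mu$.

In both cases $j_\sS=Jj_\sH$ for some $J\in\nnn(\sH;\sS)$, not necessarily closed. It is restriction to the fibres in (E1) and evaluation on $(\iota_{u_p},\dots,\iota_{u_1})$ in (E2). Let $M(n)$ be the complex of all families of maps $\sZ^{\otimes n}\to\sS$, indexed by test objects, of the form $\theta j_\sH^{\otimes n}$ with $\theta\in\nnn(\sH^n;\sS)$.

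\begin{proposition}\label{propedge}
The surjection $\nnn(\sH^n;\sS)\to M(n)$ is a quasi-isomorphism, and $\GGG j_\sH-j_\sS$ is a boundary in $M(1)$.
\end{proposition}
\begin{proof}
In case (E1) we have $M(n)=\nnn^\cat(\sH^n;\sS)$, so the first assertion is Theorem \ref{thmrigid}. The module $H^0M(1)\cong k$ is detected on $HH^0(k)$, where $\GGG$ and $j_\sS$ agree. It remains to treat (E2).

\emph{Step 1. A basis.} Let $\psi_i\in\sZ^{m_i}$, and let $\sigma$ be a $p$-simplex of $\uuu$. For an $m_i$-simplex $\tau=(\tau_0\le\dots\le\tau_{m_i})$ of $[p]$, let $x_{i,\tau}$ be the endomorphism of $\sigma^*$ obtained by whiskering $\psi_i^{\sigma\tau}$. Naturality gives
\begin{equation}\label{comm}
x_{i,\tau}x_{i',\tau'}=x_{i',\tau'}x_{i,\tau}\qquad\text{if }\tau_{m_i}\le\tau'_0.
\end{equation}
Evaluate a term of $K_{p,q}$ on the cochains $j_\sH\psi_i$. By induction on its normal form, the result is a monomial in the $x_{i,\tau}$, in which each label occurs once, composed with $\sigma^*(a_1\cdots a_q)$. Conversely, each such monomial is the restriction of a natural operation. To see this, use $J$ and, for prestacks, conjugate each factor by twists.

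The monomials modulo \eqref{comm} are linearly independent. Indeed, consider the presheaf of algebras on $[p]$ whose value at $j$ is generated by symbols $x_{i,\tau}$ with $\tau_0\ge j$, subject to \eqref{comm}, and take $\psi_i^\tau=x_{i,\tau}$. Hence $M(n)=\prod_{p,q}M_p$, where $M_p$ is free on these monomials for all $\mm$ with $m_i\ge1$. The differential coming from the inputs takes faces of the simplices $\tau$.

\emph{Step 2. The homology of $M_p$.} Filter $M_p$ by the sum of the lengths $\tau_{m_i}-\tau_0$. The graded complex is a sum of tensor products of complexes $C_{s,t}$, spanned by the simplices of positive dimension from $s$ to $t$. For $s=t$, this is $k\xleftarrow{1}k\xleftarrow{0}k\xleftarrow{1}\cdots$, which is acyclic. For $s<t$, it is the chain complex of the simplex on $\{s,\dots,t\}$ relative to the union of the faces opposite to $s$ and to $t$. This is acyclic unless $t=s+1$, in which case its homology is spanned by the edge.

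So the homology of $M_p$ is concentrated in its lowest degree $n$, with basis the monomials in the edges $(l-1,l)$. It is the multilinear part $\Omega^p$ of $k\langle x_1,\dots,x_n\rangle^{\otimes p}$, with one tensor factor for each edge. The quotient map $M_p\to\Omega^p$ identifies $x_{i,(s,t)}$ with $\sum_{s<l\le t}x_{i,(l-1,l)}$. It induces a quasi-isomorphism $M(n)\to\prod_{p,q}\Omega^p$.

\emph{Step 3. The cohomology of $M(n)$.} On the latter complex, $d_0$ is zero out of even $q$ and the identity out of odd $q$. Hence the row $q=0$ is a quasi-isomorphic subcomplex. On this row, $d_1$ is up to sign the cobar differential of the coalgebra $k\langle x_1,\dots,x_n\rangle$ in which the $x_i$ are primitive. The cohomology of this complex is classical; compare the treatment of the brace operad in \cite{DW}. We recall the argument.

Choose an ordered multihomogeneous basis $\{\ell\}$ of the free Lie ring on the $x_i$. By Poincar\'e-Birkhoff-Witt, our coalgebra is $\bigotimes_\ell k[\ell]$. In the multilinear part, each $\ell$ has exponent at most one. In these weights, the cobar cohomology of $k[\ell]$ has basis $1$ and the class of $\ell$. By the K\"unneth formula, $H^\bullet M(n)$ is free on the classes
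\begin{equation}\label{basis}
\ell_1\otimes\dots\otimes\ell_p,\qquad\ell_1<\dots<\ell_p,
\end{equation}
where the variables of $\ell_1,\dots,\ell_p$ partition $\{1,\dots,n\}$. Permuting the factors changes such a class only by a sign.

\emph{Step 4. Conclusion.} For $n=1$, a class is detected by the coefficient of $\psi^{(u)}$ in the output of bidegree $(1,0)$. This coefficient is $1$ for both $\GGG j_\sH$ and $j_\sS$, which proves the second assertion.

By Theorem \ref{thmrigid}, $H^\bullet\nnn(\sH^n;\sS)$ has a basis of classes $\GGG\xi$. Here $\xi=\ell_1\cup\dots\cup\ell_p$, where the $\ell$'s are as in \eqref{basis} and are read as iterated Gerstenhaber brackets. The operation $\xi$ acts on $\sZ$, say by $\xi_\sZ$, and $\GGG\xi j_\sH^{\otimes n}=\GGG j_\sH\xi_\sZ$. By the second assertion, this is cohomologous to $j_\sS\xi_\sZ$ in $M(n)$. On $\sZ^1$, the bracket is the commutator and the cup product places its factors on consecutive edges, up to sign. So $j_\sS\xi_\sZ$ represents the class \eqref{basis} up to sign, and a basis is mapped to a basis.
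\end{proof}

\begin{theorem}\label{thmedge}
Let a dg operad $\qqq$ act naturally on $\sH$ and on $\sS$. Suppose that on test objects it acts on one of the edge complexes $\sZ$, in such a way that $j_\sH$ and $j_\sS$ are morphisms of $\qqq$-algebras. Then there are a surjective quasi-isomorphism $\qqq'\to\qqq$ and a natural action of $\qqq'$ on $\sW$ such that
$$\sH\longleftarrow\sW\lra\sS$$
are quasi-isomorphisms of $\qqq'$-algebras for every member of $\cl$.
\end{theorem}
\begin{proof}
Write $\xi_\sH$, $\xi_\sS$, $\xi_\sZ$ for the actions of $\xi\in\qqq(n)$. By Proposition \ref{propedge}, there is $h\in\nnn(\sH;\sS)$ with $D(hj_\sH)=\GGG j_\sH-j_\sS$. Then $j=(j_\sH,j_\sS,hj_\sH):\sZ\to\sW$ is a chain map. Let $\qqq'(n)$ consist of the pairs $(\xi,\theta)\in\qqq(n)\times\eee(n)$ such that
$$\theta=(\xi_\sH,\xi_\sS,\eta)\qquad\text{and}\qquad\theta j^{\otimes n}=j\xi_\sZ\ \text{ on test objects}.$$
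This is a dg suboperad of $\qqq\times\eee$. It acts on $\sW$, and $r_\sH$ and $r_\sS$ are morphisms of $\qqq'$-algebras.

The first two components of the equation $\theta j^{\otimes n}=j\xi_\sZ$ hold by hypothesis. The third reads $\eta j^{\otimes n}=hj_\sH\xi_\sZ$, and it is solved by $\eta=h\xi_\sH r_\sH^{\otimes n}$. So $\qqq'\to\qqq$ is surjective. Up to shift, its kernel in arity $n$ is the kernel of
$$\nnn(\sW^n;\sS)\lra M(n),\qquad\eta\longmapsto\eta j^{\otimes n}.$$
This map is well defined because $j=(1,J,h)j_\sH$. Its composite with the quasi-isomorphism $\theta\mapsto\theta r_\sH^{\otimes n}$ is the map of Proposition \ref{propedge}. Hence it is a surjective quasi-isomorphism, and its kernel is acyclic.
\end{proof}

\subsection{The actions of $\Tw\Quilt$}
Let $k$ be a field of characteristic zero. We recall what is needed from \cite{Hawkins,DHL1,CH}. The operad $\Quilt$ is spanned by certain pairs $(w,t)$ of a word $w$ and a planar tree $t$ on the same labels. The morphism $\Quilt\to\Brace$ sends $(w,t)$ to $t$ if no letter of $w$ is repeated, and to $0$ otherwise. It induces a quasi-isomorphism $\Tw\Quilt\to\Tw\Brace$ of twisted operads. Through this morphism $\Tw\Quilt$ acts naturally on $\sH$, with $\mu$ inserted at the additional vertices. Braces on $\sH$ are formed with the numbering of inputs and the signs used in the action under consideration.

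In the action for prestacks \cite{DHL1}, the tree prescribes how the simplices of the input cochains are substituted into one another. The word prescribes how their values are composed in a fibre, and a letter is repeated when other cochains are inserted among its Hochschild arguments. The action of $\Tw\Quilt$ in \cite{CH} is obtained by inserting the twist $c$ at the additional vertices.

In the second action, for presheaves, which goes back to \cite{Hawkins}, the Hochschild and simplicial directions exchange their roles. There one inserts the composition of the fibres at the additional vertices. Both actions are given by universal formulas, so they are natural.

\begin{corollary}\label{corquilt}
With either action, $\CGS(\aaa)$ is isomorphic to $\CU(\ta)$ in the homotopy category of $\Tw\Quilt$-algebras.
\end{corollary}
\begin{proof}
For the first action we use (E2). Elements of $\sZ$ have no Hochschild arguments, so a quilt with a repeated letter acts on them by zero. A quilt $(w,t)$ without repetition acts by composing whiskered natural transformations along $t$. By the interchange law, the result is independent of $w$, and it is the brace operation $t$ of the operad $\sZ$. Since $c\in\sZ^2$, it follows that $\sZ$ is a $\Tw\Quilt$-subalgebra of $\sS$ on which the action factors through $\Tw\Brace$. As $j_\sH$ is a morphism of operads with $j_\sH(c)=\mu$, it is a morphism of $\Tw\Quilt$-algebras.

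For the second action we use (E1). Elements of $\sZ=\CC^{0,\bullet}$ have no simplicial arguments, so again a quilt with a repeated letter acts by zero. The other quilts act by the Hochschild braces, and the inserted element $\mu$ lies in $\sZ^2$.

In both cases Theorem \ref{thmedge} applies. In characteristic zero, restriction along the quasi-isomorphism $\qqq'\to\Tw\Quilt$ is an equivalence of the homotopy categories of algebras \cite{Hinich}, and the result follows.
\end{proof}

\end{document}
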